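\documentclass[prd]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\eps{\varepsilon}
\def\sgn{\mathop{\rm sgn}}

\begin{document}
\title{Exact kink-antikink multiplicities from small fluctuations in rapidly expanding systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
The number of kinks and antikinks left by a sudden quench in the (1+1)-dimensional $\Phi^4$ model
under Bjorken expansion is determined for small initial amplitude $\sigma$. For the full nonlinear
equation on a rapidity lattice, with or without dissipation, it is proved that the vacuum chosen at
each site is given, with probability tending to one, by the sign of an explicit Gaussian field.
This yields the exact limiting multiplicity and its leading correction, of order $1/\ln(1/\sigma)$,
with an error bound uniform in the number of sites and valid up to infinite proper time. With
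dissipation the same field is shown to fix the final domains in the continuum. The limiting
multiplicity stays finite when the momentum cut-off is removed, in contrast to earlier estimates.
For uncorrelated fields released from rest at early times it is $1/(\pi\sqrt2)$ per unit rapidity
without dissipation, and it decreases monotonically to $1/(2\pi)$ with growing dissipation.
\end{abstract}
\maketitle
\leftline{PACS numbers: 11.10.Lm, 11.27.+d, 25.75.-q, 64.60.Cn}
\leftline{Keywords: Bjorken expansion, topological defects, freeze-out, zeros of Gaussian fields}

\section{Introduction}

The matter formed at central rapidity in an ultra-relativistic heavy-ion collision expands mainly
along the beam, in an approximately boost-invariant way \cite{Bjork}. If it cools through a
symmetry-breaking transition, distant regions select their vacua independently and defects are
trapped between them \cite{Kibble,Zurek}. In models which treat baryons as topological solitons,
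these defects determine the yield of baryon-antibaryon pairs \cite{DeGrand,EllKo}.

Holzwarth \cite{H03} has studied this process in the (1+1)-dimensional $\Phi^4$ model, for random
initial fields of small amplitude $\sigma$. He defines a freeze-out time by equating gradient and
potential energies, and converts the energy present at that time into kinks. For $N$ uncorrelated
lattice sites this gives $n=N/4$ kinks plus antikinks, or $3N/8$ if the continuum kink mass is used.
The first value is close to his simulations. In this picture the yield is set by the momentum
cut-off. The approach was later applied numerically to $O(3)$ and $O(4)$ fields \cite{H04}.

Another widely used method counts the zeros of a Gaussian field \cite{Halperin,LiuMaz}, which is
obtained from the linearized equation of motion \cite{GillRiv,Dziar,MoroLythe,MVZ}. In a static
volume this count depends on the time at which it is taken, and its relation to the number of
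defects which survive the nonlinear stage is a further assumption. Sufficiently fast expansion is
known to arrest the growth of domains in comoving coordinates \cite{Kim,LeVot}. The closest
rigorous result known to us is that of Hairer, L\^e and Rosati \cite{HLR}. They show, for the
Allen-Cahn equation without expansion, that fronts form at the zeros of a Gaussian field and then
move by mean curvature. That equation is of first order in time. With inertia the field can swing
back over the barrier, and there is in general no comparison principle.

Here we show that in the Bjorken frame the counting of zeros gives the final multiplicity of the
nonlinear second-order dynamics exactly as $\sigma\to0$. In section II we solve the linear stage
for arbitrary dissipation. It ends in a frozen profile $A(\eta)$ whose high wave numbers are
exponentially suppressed.

In section III we prove that the sign of $A$ survives the roll-down and all later evolution. The
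main result is the multiplicity formula (\ref{main}) for the lattice model of \cite{H03}, including
the undamped case. For the damped system we also determine the final domains in the continuum.
We then evaluate the formula. It gives $0.2498\,N$ for unit lattice constant and early initial
time, which accounts for the success of the estimate $N/4$. On finer lattices that estimate is too
large by an unbounded factor, because the number per unit rapidity tends to $1/(\pi\sqrt2)$.

\section{Linear growth in the rapidity - proper-time frame}

\subsection{Separation of the growing mode}

We use rapidity $\eta$, proper time $\tau$, the potential $\lambda V$ with
$V(\Phi)=\frac14(\Phi^2-1)^2$, and a dissipation constant $\gamma\ge0$. With
$x=\sqrt\lambda\,\tau$ and $g=\gamma/\sqrt\lambda$ the equation of motion (EOM) of \cite{H03} is
\be\label{eom}
\Phi''+b\,\Phi'-\frac{1}{x^2}\Delta\Phi-\Phi+\Phi^3=0,\qquad b=g+\frac1x .
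\ee
Primes denote derivatives with respect to $x$. On a periodic lattice of $N$ sites with spacing $a$
we have $(\Delta\Phi)_j=(\Phi_{j+1}+\Phi_{j-1}-2\Phi_j)/a^2$. In the continuum
$\Delta=\partial_{\eta\eta}$, on a periodic interval of length $Y$. A Fourier mode with wave number
$k$ has $\Delta=-\nu^2$, where
\be
\nu=\frac2a\Big|\sin\frac{ka}{2}\Big|\quad\mbox{(lattice)},\qquad \nu=|k|\quad\mbox{(continuum)}.
\ee
At $x_0=\sqrt\lambda\,\tau_0>0$ we prescribe
\be
\Phi(x_0)=\sigma\xi,\qquad \Phi'(x_0)=\sigma\zeta,\qquad 0<\sigma\le1 .
\ee
The letters $C$ and $c$ stand for positive constants which may change from line to line. They may
depend on $g$, $a$ and $x_0$, but not on $\sigma$, $x$ or $N$.

Let
\be\label{par}
\mu=\sqrt{g^2+4},\qquad \kappa=\frac{\mu-g}{2},\qquad \beta=\frac\kappa\mu,\qquad
\eps(x)=\sigma e^{\kappa x}x^{-\beta}.
\ee
Then $\kappa^2+g\kappa=1$. We have $0<\kappa\le1$ and $0<\beta\le\frac12$, with equality only for
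$g=0$. Differentiation gives $\eps''+b\eps'-\eps=\beta^2\eps/x^2$. Writing $\Phi=\eps u$ therefore
turns (\ref{eom}), without approximation, into
\be\label{ueq}
u''+Pu'+\eps^2u^3=\frac{1}{x^2}(\Delta-\beta^2)u,\qquad P=\mu+\frac{1-2\beta}{x}.
\ee
By $v$ we denote the solution with the same initial values when the cubic term is omitted. It does
not depend on $\sigma$.

With $\alpha=\mu/2\ge1$ we introduce
\be
\ell_0[u]=\tfrac12(u'+\alpha u)^2+\tfrac12\alpha(P-\alpha)u^2,\qquad
\ell[u]=\ell_0[u]+\tfrac14\eps^2u^4 .
\ee
Since $2\alpha\le P\le C$, the form $\ell_0$ is bounded above and below by multiples of $u^2+u'^2$.
For any function $u(x)$,
\be
\ell[u]'=(u'+\alpha u)(u''+Pu'+\eps^2u^3)-(P-\alpha)u'^2+\tfrac12\alpha P'u^2
-\Big(\alpha-\frac{\eps'}{2\eps}\Big)\eps^2u^4 .
\ee
None of the last three terms is positive, because $P'\le0$ and $\eps'/\eps\le\kappa\le\alpha$.
The same calculation applies without the terms containing $\eps$. So
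\be\label{lyap}
\ell[u]'\le(u'+\alpha u)(u''+Pu'+\eps^2u^3),\qquad \ell_0[u]'\le(u'+\alpha u)(u''+Pu').
\ee
We shall also use the elementary bound $\int_{x_0}^x\eps^2\,ds\le C\eps(x)^2$.

\subsection{Frozen amplitudes}

The Fourier modes of $v$ satisfy
\be\label{mode}
v_k''+Pv_k'=-\frac{\omega^2}{x^2}v_k,\qquad \omega^2=\nu^2+\beta^2 .
\ee
By (\ref{lyap}), applied to real and imaginary parts, $\ell_0[v_k]+\omega^2|v_k|^2/(2x^2)$ does not
increase. Hence $v_k$ is bounded. Reading (\ref{mode}) as a first-order equation for $v_k'$ with
$P\ge2$, we find $v_k'={\cal O}(x^{-2})$. So $v_k$ has a limit $A_k$, and
$v_k-A_k={\cal O}(x^{-1})$. Integration of (\ref{mode}) from $x$ to infinity now gives
\be\label{tail}
v_k(x)=A_k\Big(1+\frac{\omega^2}{\mu x}\Big)+{\cal O}(x^{-2}).
\ee
The constants in these estimates are bounded by $|\xi_k|+|\zeta_k|$ times a polynomial in $\nu$.
The field $A$ with Fourier coefficients $A_k$ is the frozen profile.

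To calculate it we substitute $\Phi_k=e^{-gx/2}x^{-1/2}W(\mu x)$ in the linearized EOM. The result
is Whittaker's equation with indices $\beta-\frac12$ and $i\nu$. The decaying solution is
\cite{DLMF}
\be\label{D}
D_\nu(x)=e^{-gx/2}(\mu x)^{-1/2}\,W_{\beta-1/2,\,i\nu}(\mu x)
\;\sim\;(\mu x)^{\beta-1}e^{-(\kappa+g)x}\qquad(x\to\infty).
\ee
It is real. For $g=0$ it equals $K_{i\nu}(x)/\sqrt\pi$. Such Bessel modes of imaginary order are
familiar from boost-invariant field theory, see e.g. \cite{Cooper}. The Wronskian
$xe^{gx}(\Phi_k'D_\nu-\Phi_kD_\nu')$ is constant. For $\Phi_k=\eps v_k$ its value at infinity is
$\sigma\mu^\beta A_k$. Therefore
\be\label{A}
A_k=\mu^{-\beta}x_0e^{gx_0}\big[D_\nu(x_0)\,\zeta_k-D_\nu'(x_0)\,\xi_k\big].
\ee

For the initial ensemble we take $\xi$ and $\zeta$ to be independent, centered,
translation-invariant Gaussian fields. Their power spectra $S_\xi(k)$ and $S_\zeta(k)$ are fixed
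continuous functions, not both identically zero. Then $A$ is Gaussian, with a spectrum
proportional to
\be\label{S}
S(k)=D_\nu'(x_0)^2\,S_\xi(k)+D_\nu(x_0)^2\,S_\zeta(k).
\ee
Both coefficients are analytic in $\nu$ and nonzero at $\nu=0$, so $S$ is positive on an open set.
We take $N$ or $Y$ large enough to resolve that set, and write
\be
\langle f\rangle=\frac{\sum_kS(k)f(k)}{\sum_kS(k)} .
\ee

\subsection{Early initial times}

For $x_0\to0$ the weight (\ref{S}) simplifies. Put
\be\label{F}
G(\nu)=\frac{\Gamma(1+2i\nu)}{\Gamma(1-\beta+i\nu)}=\sqrt{F(\nu)}\;e^{i\vartheta(\nu)} .
\ee
The connection formula between the Whittaker functions $W$ and $M$ \cite{DLMF} reads
\be
D_\nu(x)=-\frac1\nu\,{\rm Im}\big[\,\overline G\,(\mu x)^{i\nu}h(x)\big],\qquad
h(x)=e^{-(\kappa+g)x}\,{}_1F_1(1-\beta+i\nu;1+2i\nu;\mu x).
\ee
Consequently
\be
xD_\nu'=-{\rm Re}\big[\,\overline G(\mu x)^{i\nu}h\big]
-\frac1\nu\,{\rm Im}\big[\,\overline G(\mu x)^{i\nu}xh'\big].
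\ee
The ratios of Pochhammer symbols in the series for ${}_1F_1$ have modulus at most one. So $h-1$ and
$xh'$ are ${\cal O}(x)$, uniformly in $\nu$. The imaginary part in the last term vanishes at
$\nu=0$, and its $\nu$-derivative is ${\cal O}(x|\ln x|)$ for $\nu\le1$. Thus, uniformly in $\nu$,
\be\label{small}
x_0D_\nu'(x_0)=-\sqrt{F(\nu)}\,\Big[\cos\big(\nu\ln(\mu x_0)-\vartheta(\nu)\big)
+{\cal O}(x_0|\ln x_0|)\Big].
\ee
The same argument gives $D_\nu'(x_0)^2\le CF(\nu)$ for any fixed $x_0$. From Stirling's formula and
the reflection formula,
\be\label{Flim}
F(\nu)\sim2\nu^{2\beta}e^{-\pi\nu}\quad(\nu\to\infty),\qquad
F\big|_{\beta=1/2}=\frac{\nu}{\sinh\pi\nu},\qquad F\big|_{\beta=0}=\frac1{\cosh\pi\nu}.
\ee
So the expansion itself suppresses wave numbers $\nu\gg1$. The reason is that a mode becomes
unstable only at $x=\nu$, and it never recovers the growth which it has missed.

Now let $\zeta=0$, as in \cite{H03}, and let the volume tend to infinity, so that sums over $k$
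become integrals. By the Riemann-Lebesgue lemma the squared cosine from (\ref{small}) may be
replaced by $\frac12$ as $x_0\to0$. The averages $\langle\nu^{2m}\rangle$ then tend to those
calculated with
\be\label{Searly}
S(k)=F(\nu)\,S_\xi(k).
\ee

\section{Nonlinear evolution in the $\Phi^4$-model}

\subsection{Freeze-out on a lattice}

\subsubsection{Bounds for all times}

We first consider a single event. The size of its initial data near site $j$ is measured by
\be
M_j^2=1+\sum_i2^{-|i-j|}\big(\xi_i^2+\xi_i^4+\zeta_i^2\big),
\ee
where $|i-j|$ is the distance on the periodic lattice. Note that $M_i^2\le2^{|i-j|}M_j^2$.

From (\ref{ueq}) and (\ref{lyap}) we have
$\ell[u_i]'\le Cx^{-2}(\ell[u_{i-1}]+\ell[u_i]+\ell[u_{i+1}])$. The sum
$L=\sum_i2^{-|i-j|}\ell[u_i]$ therefore obeys $L'\le Cx^{-2}L$, and initially $L\le CM_j^2$. Since
$x^{-2}$ is integrable, $L\le CM_j^2$ for all $x$. The same holds for $v$ with $\ell_0$. Inserting
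the bound on $v$ into its equation, as below (\ref{mode}), we obtain altogether
\be\label{b1}
|u_j|+|v_j|\le CM_j,\qquad |v_j'|\le CM_j\,x^{-2}.
\ee

The difference $y=u-v$ has zero initial values and solves the linear equation with the source
$-\eps^2u^3$. By (\ref{b1}), $\sum_i16^{-|i-j|}u_i^6\le CM_j^6$. So
$\tilde L=\sum_i16^{-|i-j|}\ell_0[y_i]$ obeys
$\tilde L'\le Cx^{-2}\tilde L+C\eps^2M_j^3\tilde L^{1/2}$. Integration gives
\be\label{b2}
|u_j-v_j|+|u_j'-v_j'|\le CM_j^3\,\eps(x)^2 .
\ee

Finally we regard each site as an oscillator with energy $e_i=\frac12\Phi_i'^2+V(\Phi_i)$, driven by
the force $f_i=x^{-2}(\Delta\Phi)_i$. Since $b\ge1/x$,
\be\label{en}
e_i'=-b\,\Phi_i'^2+f_i\Phi_i'\le-\frac{1}{2x}\Phi_i'^2+\frac x2f_i^2 .
\ee
We have $\Phi_i^2\le C(1+e_i)$. Hence the logarithmic derivative of $\sum_i2^{-|i-j|}(1+e_i)$ is at
most $Cx^{-3}$, and this sum stays below $CM_j^2$. In particular the solution exists for all times,
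and
\be\label{b3}
|f_j|\le CM_j\,x^{-2}.
\ee

\subsubsection{Roll-down of a single site}

Equations (\ref{en}) and (\ref{b3}) indicate why no dissipation is needed. A site which rolls down
at time $x$ loses an energy of order $1/x$ to the expansion in its first swing. Its neighbours can
return only an energy of order $1/x^2$ in the whole future. We now make this precise.

Define $x_*$ by $\eps(x_*)=x_*^{-2/3}$. This equation has a unique solution, and
\be\label{xstar}
x_*=\kappa^{-1}\ln(1/\sigma)+{\cal O}\big(\ln\ln(1/\sigma)\big).
\ee

(A): {\it There are constants $K$ and $\sigma_0>0$, depending only on $g$, $a$ and $x_0$, with the
following property. If $\sigma<\sigma_0$ and
\be\label{crit}
|v_j(x_*)|\ge KM_j^5\,x_*^{-4/3},
\ee
then $\Phi_j(x)$ has the sign of $v_j(x_*)$ for all $x\ge x_*$, and $\Phi_j(x)\to\sgn v_j(x_*)$ for
$x\to\infty$.}

For the proof we drop the index $j$ and assume $v(x_*)>0$. We take $K$ and $x_*$ large. Comparison
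of (\ref{crit}) with (\ref{b1}) gives
\be\label{Mb}
M^4\le x_*^{4/3}.
\ee
At $x_*$, equations (\ref{b1}) and (\ref{b2}) give $u\ge v/2$ and
$|u'|\le CM^3x_*^{-4/3}\le\kappa u/4$. We insert this into $\Phi=\eps u$ and
$\Phi'=\eps[(\kappa-\beta/x)u+u']$ and find
\be\label{start}
\tfrac12KMx_*^{-2}\le\Phi(x_*)\le Cx_*^{-1/3}\le\tfrac14,\qquad
\Phi'(x_*)\ge\tfrac12\kappa\,\Phi(x_*).
\ee
Because $\kappa\le1$, we also have $\Phi'^2-\Phi^2\le3\eps^2u|u'|$ at $x_*$. Therefore
\be\label{e0}
e(x_*)-\tfrac14=\tfrac12(\Phi'^2-\Phi^2)+\tfrac14\Phi^4\le CM^4x_*^{-8/3}\le Cx_*^{-4/3}.
\ee

By (\ref{b3}) and (\ref{start}), $|f(x)|\le\Phi(x_*)/4$ for all $x\ge x_*$. As long as
$\Phi(x_*)\le\Phi\le\frac12$, the ratio $r=\Phi'/\Phi$ thus satisfies
\be
r'=1-\Phi^2+\frac f\Phi-r^2-br\;\ge\;\frac12-r^2-br .
\ee
At $r=\kappa/4$ the right-hand side is at least $\frac14-\frac1{4x}>0$. So $r$ cannot fall below
$\kappa/4$. The field increases and reaches $\frac12$ at a time
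$\hat x\le x_*+(8/\kappa)\ln x_*\le2x_*$. On the way
\be
\int_{x_*}^{\hat x}\Phi'^2\,dx\ge\frac\kappa4\int_{1/4}^{1/2}\Phi\,d\Phi=\frac{3\kappa}{128}.
\ee
By (\ref{b3}) and (\ref{Mb}), $\int_{x_*}^\infty xf^2dx\le CM^2x_*^{-2}\le Cx_*^{-4/3}$. Now
(\ref{en}) and (\ref{e0}) yield, for all $x\ge\hat x$,
\be\label{trap}
e(x)\le\frac14+Cx_*^{-4/3}-\frac{3\kappa}{512\,x_*}\le\frac14-\frac c{x_*}.
\ee
Since $V(0)=\frac14$, the field never returns to zero.

It remains to show convergence. By (\ref{en}), $e$ has a limit $e_\infty<\frac14$, and
$\int^\infty\Phi'^2dx/x$ is finite. So there is a sequence of unit intervals, tending to infinity,
on which $\int\Phi'^2dx\to0$. As $\Phi''$ is bounded, $\Phi'\to0$ uniformly on them. Integration of
the EOM over these intervals shows that $\Phi-\Phi^3\to0$ there. By (\ref{trap}) this is possible
only with $\Phi\to1$. Hence $e_\infty=0$, which completes the proof of (A).

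\subsubsection{Ensemble averages}

The constants may now also depend on $S_\xi$ and $S_\zeta$. All moments of $M_j$ are bounded
uniformly in $N$. By (\ref{tail}) and (\ref{S}), the variance of $v_j(x_*)$ is bounded away from zero
for small $\sigma$ and large $N$.

We estimate the probability that (\ref{crit}) fails. Let $Z$ be $v_j(x_*)$ divided by its standard
deviation, and let $q=Kx_*^{-4/3}$. Each $\xi_i$ and $\zeta_i$ is a bounded multiple of $Z$ plus a
Gaussian remainder, and the family of remainders is independent of $Z$. Let $\tilde M_j$ be formed
like $M_j$ from the remainders. If (\ref{crit}) fails and $|Z|\le1$, then $|Z|\le Cq\tilde M_j^5$. By
independence this has probability at most $Cq$. If (\ref{crit}) fails and $|Z|>1$, then $CqM_j^5>1$.
By Markov's inequality this too has probability at most $Cq$. So
\be\label{prob}
{\rm Prob}\,\big[\,\mbox{(\ref{crit}) fails at site }j\,\big]\le Cx_*^{-4/3}.
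\ee

Let $n(x)$ be the number of kinks plus antikinks, i.e. of bonds with $\Phi_j\Phi_{j+1}<0$, and let
$\bar n(x)$ be its ensemble average. Let $p(x)$ be the probability that $v_j(x)v_{j+1}(x)<0$. From
(A) and (\ref{prob}),
\be\label{np}
|\bar n(x)/N-p(x_*)|\le Cx_*^{-4/3}\qquad\mbox{for all }x\ge x_* .
\ee
Two centered, jointly Gaussian variables with correlation coefficient $R$ have opposite signs with
probability $\pi^{-1}\arccos R$. (This is Sheppard's formula. It is applied to lattice kinks of a
free field in \cite{MVZ}.) For $A_j$ and $A_{j+1}$ we have
$R=\langle\cos ka\rangle=1-a^2\langle\nu^2\rangle/2$. Hence $p(x)$ tends to
\be\label{p}
p=\frac2\pi\arcsin\Big(\frac a2\sqrt{\langle\nu^2\rangle}\Big).
\ee
As $S$ is positive on an open set, $p$ stays away from $0$ and $1$ for large $N$. By (\ref{tail}),
the spectrum of $v(x)$ is proportional to $S(k)\,[1+2\omega^2/(\mu x)]+{\cal O}(x^{-2})$. This shifts
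$\langle\nu^2\rangle$ by $2(\langle\nu^4\rangle-\langle\nu^2\rangle^2)/(\mu x)+{\cal O}(x^{-2})$, so
\be\label{px}
p(x)=p+\frac{a^2\big(\langle\nu^4\rangle-\langle\nu^2\rangle^2\big)}{\pi\mu\,x\,\sin\pi p}
+{\cal O}(x^{-2}).
\ee
Combining (\ref{xstar}), (\ref{np}) and (\ref{px}) we arrive at the main result.

(B): {\it For every $\gamma\ge0$, $a>0$ and $\tau_0>0$, the multiplicity produced by the nonlinear
EOM (\ref{eom}) satisfies, as $\sigma\to0$,
\be\label{main}
\frac{\bar n(x)}{N}=p+
\frac{\beta a^2\big(\langle\nu^4\rangle-\langle\nu^2\rangle^2\big)}{\pi\sin\pi p}\;
\frac1{\ln(1/\sigma)}+{\cal O}\Big(\big(\ln(1/\sigma)\big)^{-4/3}\Big).
\ee
Here $p$ is given by (\ref{p}) and the averages are taken with the weight (\ref{S}). The error
bound is uniform for all $x\ge x_*$ and all sufficiently large $N$.}

\subsubsection{Two consequences}

The argument determines more than the average. The difference $v_j(x_*)-A_j$ has standard deviation
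${\cal O}(1/x_*)$. By Sheppard's formula the signs of $v_j(x_*)$ and $A_j$ differ with probability
${\cal O}(1/x_*)$. So $\Phi_j\to\sgn A_j$, except with probability ${\cal O}(1/\ln(1/\sigma))$. For
fixed $N$, the joint distribution of all final kink positions therefore tends to that of the sign
changes of $A$.

The result also shows that freeze-out is gradual. At fixed large $x$, (\ref{b2}) gives
$\bar n(x)/N\to p(x)$ for $\sigma\to0$. The coefficient of $1/x$ in (\ref{px}) is strictly positive.
So net annihilation continues beyond any $\sigma$-independent time, such as the freeze-out time
$\tau_f=\sqrt{2/\lambda}$ of \cite{H03}. It is ended by the roll-down, and this is the origin of the
logarithm in (\ref{main}).

\subsection{Freeze-out in the continuum}

On a lattice the kinks eventually become narrower than the spacing, so one may ask whether the
freezing is an artifact. For $\gamma>0$ it is not. In this subsection $\xi$ and $\zeta$ are fixed
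smooth periodic functions, and $\delta>0$ is fixed. The constants may depend on all three. The
one-dimensional wave equation (\ref{eom}), with its non-negative potential, has a global smooth
solution.

(C): {\it Let $\gamma>0$. If $\sigma$ is sufficiently small, then $\Phi(x,\eta)\to\sgn A(\eta)$ for
$x\to\infty$, uniformly on the set where $|A|\ge\delta$.}

The proof follows the three stages of the evolution. We shall use that, on an interval of length at
least $c$ and for $x\ge1$,
\be\label{sob}
\sup y^2\le Cx\int\big(y^2+x^{-2}(\partial_\eta y)^2\big)\,d\eta .
\ee

\subsubsection{Linear stage}

Let $\|u\|^2=\sum_k(1+k^2)^3\big(\ell_0[u_k]+\omega^2|u_k|^2/(2x^2)\big)$. This norm controls $u$ and
$u'$ in the Sobolev space $H^3$, and hence in $C^2$. By section II.B, $\|v\|$ does not increase, and
$(v,v')\to(A,0)$ in $H^3$. Since $H^3$ is an algebra, (\ref{lyap}) gives
$\|u-v\|'\le C\eps^2(\|v\|+\|u-v\|)^3$. Thus $\|u-v\|\le C\eps^2$ until the time $x_1$ at which $\eps$
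reaches a sufficiently small constant $\eps_0$. For $\sigma\to0$ we have $x_1\to\infty$, and in $C^2$
\be\label{x1}
\Phi(x_1)=\eps_0\big(A+{\cal O}(\eps_0^2)+o(1)\big),\qquad
\Phi'(x_1)=\eps_0\big(\kappa A+{\cal O}(\eps_0^2)+o(1)\big).
\ee

By symmetry it is enough to treat $A\ge\delta$. Only finitely many components of the set
$\{A>\delta/2\}$ contain such points. Let $J$ be one of them, and let $J_s$ be the part of $J$ at
distance at least $s$ from its ends. Choose $d>0$ such that $J_{4d}$ contains all points of $J$ with
$A\ge\delta$. (If $J$ is the whole circle, put $J_s=J$.) At $x_1$,
\be
\tfrac12\Phi'^2+V(\Phi)-\tfrac14=\eps_0^2\Big[-\tfrac12(1-\kappa^2)A^2+{\cal O}(\eps_0^2)+o(1)\Big].
\ee
Since $\kappa<1$, we can fix $\eps_0$ such that on $J$, for all small $\sigma$, this expression is
below $-c$ and $\Phi(x_1)>0$.

\subsubsection{Roll-down}

As is usual in work on the generation of fronts (see \cite{HLR}), we compare with the motion
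without gradients. For $\eta\in J$ let $\psi(x,\eta)$ solve $\psi''+b\psi'-\psi+\psi^3=0$ with the data
(\ref{x1}). Its energy decreases, so $c\le\psi\le C$, and $(\psi-1)(\psi^3-\psi)\ge c(\psi-1)^2$. For
small fixed $\theta>0$ the function $\frac12\psi'^2+V(\psi)+\theta(\psi-1)\psi'$ is then comparable to
$\psi'^2+(\psi-1)^2$, and its logarithmic derivative is below $-c$. So $\psi\to1$ exponentially.

The derivatives $\partial_\eta\psi$ and $\partial_{\eta\eta}\psi$ solve damped oscillator equations
whose spring constant $3\psi^2-1$ tends exponentially to $2$. The second has the source
$-6\psi(\partial_\eta\psi)^2$. By Gronwall's inequality they decay exponentially as well:
\be\label{psi}
|\psi-1|+|\psi'|+|\partial_\eta\psi|+|\partial_{\eta\eta}\psi|\le Ce^{-c(x-x_1)} .
\ee

The difference $y=\Phi-\psi$ has zero data at $x_1$ and satisfies
\be
y''+by'-x^{-2}\partial_{\eta\eta}y+2y=x^{-2}\partial_{\eta\eta}\psi-3(\psi^2-1)y-3\psi y^2-y^3 .
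\ee
Let ${\cal E}^2$ be the integral of $y'^2+x^{-2}(\partial_\eta y)^2+2y^2$ over $J_{\ln(x/x_1)}$. The
ends of this interval move inward with the speed of light, so they contribute no positive flux.
Up to $x_2=x_1+\sqrt{x_1}$ the interval contains $J_d$. As long as $|y|\le1$, (\ref{sob}) and
(\ref{psi}) give
\be
{\cal E}'\le Ce^{-c(x-x_1)}\big(x_1^{-2}+{\cal E}\big)+C\sqrt{x_1}\;{\cal E}^2 .
\ee
While ${\cal E}\le1/x_1$, the coefficient of ${\cal E}$ on the right has a bounded integral over
$[x_1,x_2]$, and therefore ${\cal E}\le Cx_1^{-2}$. By continuity this bound holds up to $x_2$. With
the abbreviations $\Phi_z=x^{-1}\partial_\eta\Phi$ and $e=\frac12\Phi'^2+\frac12\Phi_z^2+V(\Phi)$ we
conclude that
\be\label{x2}
\int_{J_d}e\,d\eta\le Cx_1^{-4},\qquad \sup_{J_d}|\Phi-1|\le Cx_1^{-3/2}\qquad\mbox{at }x=x_2 .
\ee

\subsubsection{Late times}

We must exclude that kinks enter from outside at any later time. For this we use an energy with a
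moving exponential weight, a tool known from the theory of fronts in damped wave equations
\cite{GalJoly}. The EOM implies
\be\label{loc}
e'=-b\,\Phi'^2-\frac1x\Phi_z^2+\frac1x\partial_\eta(\Phi'\Phi_z).
\ee
In particular the integral of $e$ over the whole circle stays below $C$. Define
\be
\chi=-\frac{\sin\pi\Phi}{\pi},\qquad X=\frac{1+\cos\pi\Phi}{\pi^2},\qquad Q=\chi\Phi'+bX,\qquad
\tilde e=e+\frac4xQ .
\ee
A subscript $\Phi$ will denote $d/d\Phi$, so that $X_\Phi=\chi$. The functions $\chi^2$, $X$ and
$|\chi V_\Phi|$ are bounded by $CV$. Hence $|Q|\le Ce$ and $\tilde e=e\,(1+{\cal O}(1/x))$. From the
EOM,
\be
Q'=\chi_\Phi(\Phi'^2-\Phi_z^2)-\chi V_\Phi-\frac{X}{x^2}+\frac1x\partial_\eta(\chi\Phi_z).
\ee
Together with (\ref{loc}) this gives $\tilde e\,'={\cal R}+x^{-1}\partial_\eta{\cal J}$, where
\be\label{R}
{\cal J}=\Big(\Phi'+\frac{4\chi}{x}\Big)\Phi_z,\qquad
{\cal R}\le-g\Phi'^2+\frac4x\big[\chi_\Phi(\Phi'^2-\Phi_z^2)-\chi V_\Phi\big]+\frac{Ce}{x^2}.
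\ee
Everywhere we have ${\cal R}\le-g\Phi'^2+Ce/x$. Where $|\Phi-1|\le\frac13$ we have
$\frac12\le\chi_\Phi\le1$ and $\chi V_\Phi\ge V$. There, for large $x$,
\be\label{Rin}
{\cal R}\le-\frac{4e}{x}+\frac{Ce}{x^2}\le-\frac{3\tilde e}{x}.
\ee

For $x\ge x_2$ and a constant $B$ we set
\be
s(x)=2d+B\big(x_2^{-1/2}-x^{-1/2}\big),\qquad
w=\exp\big(-\sqrt x\;{\rm dist}(\eta,J_{s(x)})\big),\qquad {\cal W}=\int w\,\tilde e\,d\eta ,
\ee
where the integral extends over the whole circle. Then
\be
{\cal W}'=\int\big(w'\tilde e+w{\cal R}-x^{-1}{\cal J}\,\partial_\eta w\big)\,d\eta .
\ee
Outside $J_{s(x)}$ we have $w'\le-Bw/(2x)$ and
$x^{-1}|{\cal J}\partial_\eta w|=x^{-1/2}w|{\cal J}|\le w\,(g\Phi'^2+Ce/x)$. The constants do not depend
on $B$. We fix $B$ so large that the integrand is at most $-3w\tilde e/x$ there. For small $\sigma$ we
then have $s(x)\le3d$ at all times. Inside $J_{s(x)}$ the weight is $1$.

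As long as $|\Phi-1|\le\frac13$ on $J_{s(x)}$, (\ref{Rin}) therefore gives
${\cal W}'\le-3{\cal W}/x$. By (\ref{x2}),
${\cal W}(x_2)\le Cx_1^{-4}+Ce^{-d\sqrt{x_2}}\le Cx_1^{-4}$. With (\ref{sob}) we obtain
\be
\sup_{J_{s(x)}}(\Phi-1)^2\le Cx\,{\cal W}(x)\le\frac{C}{x_1\,x^{2}} .
\ee
So the value $\frac13$ is never reached, and $\Phi\to1$ uniformly on $J_{3d}$. This proves (C).

\subsubsection{Number of domain boundaries}

Let the spectra $S_\xi$ and $S_\zeta$ decrease faster than any power of $k$, so that the initial
fields are smooth. The zeros of $A$ are then almost surely simple, and by Rice's formula
\cite{AzWs} their average number per unit rapidity is
\be\label{rice}
\rho=\frac1\pi\sqrt{\langle\nu^2\rangle}.
\ee
By (C), the final domains are the intervals between these zeros, apart from neighbourhoods of the
zeros whose width vanishes with $\sigma$. Each neighbourhood carries topological charge $\pm1$. Thus
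(\ref{rice}) is the density of final domain boundaries. The proof does not exclude additional
kink-antikink pairs inside such a neighbourhood. For $\gamma=0$ the estimate for the linear stage
still holds. It shows that $u(x_*)\to A$ in $C^2$, so that (\ref{rice}) counts the zeros at the
onset of the roll-down.

\subsection{Uncorrelated and thermal initial distributions}

We now evaluate (\ref{p}) for the ensembles of \cite{H03}, with $\zeta=0$, $a=1$ and $N\to\infty$.
For uncorrelated sites $S_\xi=1$. With $\gamma=0$ and $\tau_0\to0$, equations (\ref{Flim}) and
(\ref{Searly}) give
\be\label{quarter}
\cos\pi p=\frac{\int_0^\pi F\cos k\;dk}{\int_0^\pi F\,dk},\qquad
F=\frac{2\sin(k/2)}{\sinh\big(2\pi\sin(k/2)\big)} .
\ee
The trapezoidal rule with step $\pi/12$ gives $p\approx0.2498$, and about $0.16$ for the coefficient
of $1/\ln(1/\sigma)$ in (\ref{main}). The first number is very close to the estimate $1/4$. We shall
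see that this agreement is special to $a=1$.

At finite $\tau_0$ the cosine in (\ref{small}) makes $p$ depend on $\ln\tau_0$. For $\lambda=0.1$ the
same quadrature gives $p\approx0.24$ at $\tau_0=0.1$ and $p\approx0.26$ at $\tau_0=0.01$. The values
of $\bar n/N$ measured in \cite{H03} for these two times are $0.261$ and $0.289$ at $\sigma=0.1$, and
$0.250$ and $0.276$ at $\sigma=0.01$. They show the predicted shift with $\tau_0$. They also lie above
the limits and move towards them as $\sigma$ decreases, in agreement with the sign of the correction
in (\ref{main}). These amplitudes are too large for a test of its coefficient.

The Boltzmann ensemble of \cite{H03} has $S_\xi\propto\exp(-k^2/(2\sqrt\lambda\,{\cal T}))$. For
temperature ${\cal T}\to0$ it is concentrated near $k=0$, where $D_\nu'(x_0)$ is continuous and
nonzero. So $\langle\nu^2\rangle\sim\sqrt\lambda\,{\cal T}$, and for every $\gamma$ and $\tau_0$
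\be\label{lowT}
p\sim\frac1\pi\big(\sqrt\lambda\,{\cal T}\big)^{1/2}.
\ee
This confirms the square-root law of \cite{H03}. The exact coefficient is $1/\pi\approx0.318$, in
place of $3/(8\sqrt2)\approx0.265$.

\subsection{Removing the cut-off}

The energy balance of \cite{H03} gives $N/4$ for any lattice constant, that is, $1/(4a)$ kinks plus
antikinks per unit rapidity. The exact density $p/a$ behaves differently. Let $S_\xi=1$ and
$\zeta=0$. Then $S\le CF(\nu)$, and $\nu\ge2|k|/\pi$ in the Brillouin zone. By (\ref{Flim}) and
dominated convergence,
\be\label{nocut}
\lim_{a\to0}\frac pa=\frac1\pi\left(\frac{\int_0^\infty\nu^2D_\nu'(x_0)^2\,d\nu}
{\int_0^\infty D_\nu'(x_0)^2\,d\nu}\right)^{1/2}<\infty .
\ee
The continuum density (\ref{rice}) has the same limit when a smooth cut-off in $S_\xi$ is sent to
infinity. For $\tau_0\to0$ the limit becomes
\be\label{rho}
\rho_0(g)=\frac1\pi\left(\frac{\int_0^\infty\nu^2F(\nu)\,d\nu}{\int_0^\infty F(\nu)\,d\nu}\right)^{1/2}.
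\ee
Without dissipation $F=\nu/\sinh\pi\nu$, and the two integrals are $\frac18$ and $\frac14$. Therefore
\be\label{rho0}
\rho_0(0)=\frac{1}{\pi\sqrt2}\approx0.225 .
\ee
This number contains no parameter of the model. If $S_\xi$ is a non-increasing function of $|k|$,
the extra factor in (\ref{Searly}) can only lower $\langle\nu^2\rangle$. So, in these limits,
$\rho_0(g)$ is an upper bound for all such ensembles, however high their temperature.

\subsection{Dependence on dissipation}

The function $F$ depends on $g$ only through $\beta=\frac12(1-g/\sqrt{g^2+4})$, which decreases from
$\frac12$ to $0$. From (\ref{F}) and the series for the logarithmic derivative of $\Gamma$,
\be
\partial_\beta\ln F={\rm const}+2\sum_{m=1}^\infty\Big(\frac1m-\frac{m-\beta}{(m-\beta)^2+\nu^2}\Big).
\ee
This increases strictly with $\nu$. Its covariance with $\nu^2$ under the weight $F$ is therefore
positive, and that covariance equals $\partial_\beta\langle\nu^2\rangle$. So $\rho_0$ decreases
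strictly with $g$. For $\beta=0$ we have $F=1/\cosh\pi\nu$, and the integrals in (\ref{rho}) are
$\frac18$ and $\frac12$. Hence
\be\label{range}
\frac1{2\pi}=\lim_{g\to\infty}\rho_0(g)<\rho_0(g)\le\rho_0(0)=\frac1{\pi\sqrt2}.
\ee
Here $\tau_0\to0$ is taken first, so the result refers to $\gamma\tau_0\ll1$. In that regime
dissipation reduces the yield by less than a factor $\sqrt2$. For general $\gamma\tau_0$, equations
(\ref{S}) and (\ref{p}) replace the parametrization of \cite{H03}, and they contain no adjustable
constant.

\section{Conclusion}

In the Bjorken frame the coupling between different rapidities falls like $\tau^{-2}$, which is
integrable. The linear instability therefore ends in a fixed profile $A(\eta)$, given by (\ref{A}).
We have shown that for small initial amplitudes the sign of this profile decides which vacuum is
reached. On a lattice the friction due to the expansion is enough to make that choice permanent.
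The multiplicity and its leading dependence on the amplitude then follow from (\ref{main}), without
any assumption about a freeze-out time or about the conversion of energy into kinks. With
dissipation the same profile fixes the final domains in the continuum.

The spectrum of $A$ contains the factor $e^{-\pi\nu}$, whatever the initial ensemble. A high
momentum cut-off therefore drops out of the limiting yield. Uncorrelated fields, released from rest
at early times, leave between $1/(2\pi)$ and $1/(\pi\sqrt2)$ kinks plus antikinks per unit rapidity.
The estimate $N/4$ is accurate for unit lattice constant, but not for finer lattices.

These results concern the classical equation after a sudden quench, without noise. The limit
$\sigma\to0$ is approached only logarithmically, and it is taken before $a\to0$ or $\tau_0\to0$. In
the damped continuum theory we have counted domain boundaries and have not resolved their inner
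structure. The undamped continuum theory is controlled only up to the onset of the roll-down.
Afterwards its large oscillations may amplify short waves which a fixed lattice does not support,
and further pairs may be created.

In the (3+1)-dimensional $O(4)$-model \cite{H04} the longitudinal modes obey an equation of the same
type, but the transverse gradients are not diluted. Whether the antibaryon yield of that model is
also insensitive to the longitudinal cut-off remains to be investigated.

\end{document}
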